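\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\title{Minimal end extensions by overspill}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\pa}{{\sf PA}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\XX}{{\mathfrak X}}
\DeclareMathOperator{\cod}{Cod}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\begin{abstract}
Schmerl proved that a countably generated elementary end extension of a model of \pa\ codes the same sets as some minimal one iff every set that is $\Pi^0_1$ in the coded sets is a countable union of $\Sigma^0_1$ sets. We give a short, self-contained proof. The type of a generator is obtained as a limit of types realized in the given extension, each found from its predecessor by overspill. We also show that Schmerl's condition says exactly that the ground model has countable downward cofinality in the given extension.
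\end{abstract}

\maketitle

By a theorem of MacDowell \& Specker \cite{ms}, each model $\MM$ of Peano Arithmetic (\pa), whatever its cardinality, has an elementary end extension $\NN \succ_{\sf end} \MM$. Gaifman \cite{g} showed that $\NN$ can be chosen {\it minimal}, meaning that no elementary submodel lies strictly between $\MM$ and $\NN$. Our concern is with the subsets of $M$ that a minimal extension can code.

Write $\Def(\NN)$ for the family of subsets of $N$ definable with parameters, and put $\cod(\NN/\MM) = \{X \cap M : X \in \Def(\NN)\}$. Phillips \cite{phil} noted that the smallest possible family, $\Def(\MM)$, is always attained by a minimal extension. Schmerl determined the possibilities for countably generated extensions in terms of the theory ${\sf WKL}_0^*$ of Simpson \& Smith \cite{ss}.

\bigskip

{\sc Theorem 1}: (Schmerl \cite[Theorem~4]{code}) {\em For a family $\XX$ of subsets of a model $\MM \models \pa$, these conditions are equivalent:
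\begin{itemize}
\item[$(a)$] $(\MM,\XX) \models {\sf WKL}_0^*$, and $\XX$ includes $\Def(\MM)$ and is generated under $\Delta^0_1$-definability by countably many of its members.
\item[$(b)$] $\XX = \cod(\KK/\MM)$ for some $\KK \succ_{\sf end} \MM$ that is countably generated over $\MM$.
\item[$(c)$] $\XX = \cod(\KK/\MM)$ for some $\KK \succ_{\sf end} \MM$ that is finitely generated over $\MM$.
\end{itemize}}

\bigskip

He went on to find the one further condition that minimality imposes. This is the theorem that we reprove.

\bigskip

{\sc Theorem 2}: (Schmerl \cite[Theorem~3]{min}) {\em For a family $\XX$ of subsets of a model $\MM \models \pa$, these conditions are equivalent:
\begin{itemize}
\item[$(a)$] $\XX = \cod(\KK/\MM)$ for some $\KK \succ_{\sf end} \MM$ that is countably generated over $\MM$, and in $(\MM,\XX)$ each $\Pi^0_1$ set is a countable union of $\Sigma^0_1$ sets.
\item[$(b)$] $\XX = \cod(\NN/\MM)$ for some minimal $\NN \succ_{\sf end} \MM$.
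\end{itemize}}

\bigskip

The proof of $(a) \Longrightarrow (b)$ in \cite{min} passes from $\KK$ to condition $(a)$ of Theorem~1 and then builds a type out of ``allowable'' sets of formulas. It imports from \cite{code} a lemma for deciding formulas, a lemma for coding sets and a normal form in terms of trees. Minimality requires a further lemma, in which a definable family of functions is linearly quasi-ordered and a product of trees is thinned so as to make the functions one-to-one.

We keep $\KK$ instead, and approximate the desired type by types of elements of $\KK$. Such an element already decides every formula and codes only sets in $\XX$. It is also a common witness to all the $\MM$-finite parts of the next requirement, so overspill supplies the next element. Moreover, the functions do not have to be made one-to-one along a tree. It is enough that the chosen element be the {\it first}, in a definable list, at which a function takes the value in question. A single lemma then takes care of both coding and minimality. No use is made of Theorem~1, of any other result of \cite{code} or \cite{min}, or of K\"onig's Lemma.

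Several ingredients are not new. Treating one formula at a time, for all parameters at once, goes back to \cite{ms}. The recursive choice of fresh witnesses in Lemma~3.1 is adapted from \cite[Lemma~4.3]{min}, and distinct witnesses are used to code a set in \cite[Lemma~2.1.1]{cof}. Lemma~1.1 is a standard observation, a form of which is \cite[(2.1.1)]{min}. The argument of \S2 rests on the familiar fact that a minimal end extension adds only one gap (see \cite{ks} for gaps).

Notation is fixed in \S1. The implication $(b) \Longrightarrow (a)$ of Theorem~2 is proved in \S2. The overspill lemma occupies \S3, and $(a) \Longrightarrow (b)$ is deduced from it in \S4. In \S5, which the proof does not need, we explain what the condition on $\Pi^0_1$ sets means.

\bigskip

{\bf \S1.\@ Definitions.} The models $\MM,\KK,\NN$ of \pa\ have universes $M,K,N$, and $\prec$ denotes proper elementary extension. Formulas and Skolem terms have no parameters unless we say otherwise, whereas ``definable'' allows parameters. We use Cantor's bijective pairing function, for which $j,k \leq \langle j,k \rangle$, and iterate it to code tuples. Bounded definable sets are identified with their binary codes, so a definable subset of $[0,n)$ is a number below $2^n$.

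A set $A$ {\it generates} $\KK$ over $\MM$ if every element of $K$ is $t(i,\bar a)$ for some Skolem term $t$, some $i \in M$ and some tuple $\bar a$ from $A$. Thus $\NN \succ \MM$ is minimal iff each element of $N \setminus M$ generates $\NN$ over $\MM$.

If $\MM \prec_{\sf end} \KK$, we write $a > M$ for $a \in K \setminus M$. By induction in $\KK$, every $\KK$-definable set that includes $M$ has an element $a > M$. This is {\it overspill}.

A subset of $M$ is $\Sigma^0_1$ in $(\MM,\XX)$ if it is defined by $\exists y\, \theta(x,y)$, where $\theta$ has only bounded number quantifiers and may have parameters from $M$ and from $\XX$. The $\Pi^0_1$ sets are the complements of the $\Sigma^0_1$ sets.

\bigskip

{\sc Lemma 1.1}: {\em Let $\MM \prec_{\sf end} \KK$ and $\XX = \cod(\KK/\MM)$. The $\Sigma^0_1$ sets and the $\Pi^0_1$ sets of $(\MM,\XX)$ are, respectively, the sets
$$
\{i \in M : e(i) \in M\} \quad \mbox{and} \quad \{i \in M : e(i) > M\},
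$$
where $e : K \longrightarrow K$ ranges over the $\KK$-definable functions.}

\bigskip

{\it Proof}. It suffices to treat $\Sigma^0_1$ sets. Given $e$, the first displayed set is the projection of $\{\langle i,m \rangle \in M : e(i) = m\} \in \XX$, so it is $\Sigma^0_1$.

Conversely, given $\exists y\,\theta(x,y)$, form $\theta^*$ by replacing each set parameter $X \cap M$ of $\theta$ with $X \in \Def(\KK)$. Since $\theta$ is bounded and $M$ is an initial segment, $\theta$ in $(\MM,\XX)$ and $\theta^*$ in $\KK$ agree on arguments from $M$. Fix $b > M$, and let $e(i)$ be the least $y$ such that $\KK \models \theta^*(i,y) \vee y = b$. \qed

\bigskip

{\bf \S2.\@ The Proof, I.} We prove $(b) \Longrightarrow (a)$ of Theorem~2. Let $\NN \succ_{\sf end} \MM$ be minimal, with $\XX = \cod(\NN/\MM)$, and fix $c \in N \setminus M$. As $c$ generates $\NN$ over $\MM$, only the condition on $\Pi^0_1$ sets needs proof.

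For each of the countably many Skolem terms $t(u,v)$ that take the value $c$ in $\NN$, let
$$
b_t = \min\{\max(u,v) : \NN \models t(u,v) = c\}.
$$
Then $b_t > M$, because $M$ is an initial segment closed under $t$. If $a > M$, then minimality gives $c = t(i,a)$ for some $t$ and some $i \in M$, and so $b_t \leq a$. Hence, for each $\NN$-definable function $e$,
\begin{equation}\tag{2.1}
\{i \in M : e(i) > M\} = \bigcup_t \{i \in M : e(i) \geq b_t\}.
\end{equation}
By Lemma~1.1, every $\Pi^0_1$ set has the form on the left. The sets on the right belong to $\XX$, so they are $\Sigma^0_1$. \qed

\bigskip

{\bf \S3.\@ Overspill.} In this section, $\MM \prec_{\sf end} \KK$ and $\XX = \cod(\KK/\MM)$. For $c,d \in K$ and a finite set $\Delta$ of formulas $\varphi(x,\bar y)$, write $c \equiv_\Delta d$ if
$$
\KK \models \varphi(c,\bar m) \leftrightarrow \varphi(d,\bar m)
$$
for all $\varphi \in \Delta$ and all $\bar m$ from $M$.

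\bigskip

{\sc Lemma 3.1}: {\em Let $c \in K \setminus M$, let $\Delta$ be a finite set of formulas, and let $B \in \XX$. Let $t(u,x)$ be a Skolem term and $D$ a $\Sigma^0_1$ set such that $t(i,c) > M$ for all $i \in D$. Then there are $d \in K \setminus M$, a formula $\beta(x,y)$ and a Skolem term $h(u,v)$ such that:
\begin{itemize}
\item[(1)] $d \equiv_\Delta c$;
\item[(2)] $B = \{m \in M : \KK \models \beta(d,m)\}$;
\item[(3)] $h(i,t(i,d)) = d$ for all $i \in D$.
\end{itemize}}

\bigskip

{\it Proof}. We may replace $\Delta = \{\varphi_k : k < l\}$ by the single formula
$$
\varphi(x,y) \ = \ \bigvee_{k<l} \exists \bar z\,[y = \langle k,\bar z \rangle \wedge \varphi_k(x,\bar z)].
$$
Define a partial function $g$ by recursion in $\KK$. Given $s$, write it as $\langle n,T,I,J \rangle$, viewing $T,I,J$ as coded sets. Let $g(s)$ be the least $x$ such that
\begin{itemize}
\item[(G1)] $\varphi(x,y) \leftrightarrow y \in T$, for all $y < n$; and
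\item[(G2)] for all $r < s$ in $\dom(g)$, we have $x \neq g(r)$ and also $t(i,x) \neq t(i,g(r))$ for every $i \in I$.
\end{itemize}
If there is no such $x$, then $g(s)$ is undefined. (The set $J$ is only a label, which will carry $B$.) By (G2), $g$ is one-to-one. Since $g$ is definable without parameters and $\MM \prec \KK$, it follows that
\begin{equation}\tag{3.1.1}
r \in M \Longleftrightarrow g(r) \in M \qquad \mbox{for all } r \in \dom(g).
\end{equation}

Write $B = X \cap M$ with $X \in \Def(\KK)$, and $D = \{i \in M : e(i) \in M\}$ with $e$ as in Lemma~1.1. For $n \in K$, let $s_n = \langle n,T_n,I_n,J_n \rangle$, where
\begin{align*}
T_n &= \{y < n : \KK \models \varphi(c,y)\},\\
I_n &= \{i < n : e(i) < n\},\\
J_n &= \{y < n : y \in X\}.
\end{align*}
The map $n \mapsto s_n$ is $\KK$-definable.

Suppose that $n \in M$, so that $s_n \in M$ and $I_n \subseteq D$. We claim that $x = c$ satisfies (G1) and (G2) for $s = s_n$. The choice of $T_n$ gives (G1). In (G2), the elements $g(r)$ and $t(i,g(r))$ lie in $M$ by (3.1.1), while $c$ and $t(i,c)$ do not. This proves the claim, so $s_n \in \dom(g)$ for all $n \in M$.

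By overspill, fix $n > M$ with $s_n \in \dom(g)$, and let $d = g(s_n)$. Since $s_n \geq n$, we have $d > M$ by (3.1.1). Since $n > M$, (G1) gives (1). For (2), note that $J_n \cap M = B$, and let $\beta(x,y)$ say that $g^{-1}(x)$ exists and that $y$ belongs to its last component.

For (3), let $h(u,v) = g(r)$, where $r$ is the least element of $\dom(g)$ such that $t(u,g(r)) = v$; let $h(u,v) = 0$ if there is none. If $i \in D$, then $i$ and $e(i)$ are in $M$, so $i \in I_n$. By (G2), the least $r$ with $t(i,g(r)) = t(i,d)$ is therefore $s_n$ itself. Thus $h(i,t(i,d)) = d$. \qed

\bigskip

{\bf \S4.\@ The Proof, II.} We prove $(a) \Longrightarrow (b)$ of Theorem~2. Let $\KK$ be as in $(a)$, generated over $\MM$ by the countable set $A$. List as $B_0,B_1,\ldots$ the sets $X \cap M$ for which $X$ is definable in $\KK$ with parameters from $A$. Every member of $\XX$ is then a section $\{m \in M : \langle i,m \rangle \in B_n\}$, for some $n < \omega$ and $i \in M$. List all formulas as $\varphi_n(x,\bar y)$ and all binary Skolem terms as $t_n(u,x)$, for $n < \omega$.

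We will choose $c_0,c_1,\ldots \in K \setminus M$ and finite sets $\Delta_0 \subseteq \Delta_1 \subseteq \cdots$ so that $\Delta_n$ contains $\varphi_n$ and the formula $t_n(u,x) = v$, and
\begin{equation}\tag{4.1}
c_n \equiv_{\Delta_j} c_j \qquad \mbox{whenever } j \leq n.
\end{equation}
As soon as $c_j$ is chosen, we use Lemma~1.1 and the hypothesis to fix $\Sigma^0_1$ sets $D_{j,k}$ such that
$$
\{i \in M : t_j(i,c_j) > M\} = \bigcup_{k<\omega} D_{j,k}.
$$
Since $\Delta_j$ contains $t_j(u,x) = v$, condition (4.1) ensures that
\begin{equation}\tag{4.2}
t_j(i,c_n) > M \qquad \mbox{whenever } i \in D_{j,k} \mbox{ and } j \leq n.
\end{equation}

Start with any $c_0 > M$ and with $\Delta_0 = \{\varphi_0,\ t_0(u,x) = v\}$. At step $n = \langle j,k \rangle$, we have $j \leq n$, so (4.2) lets us apply Lemma~3.1 to $c_n$, $\Delta_n$, $B_n$, $t_j$ and $D_{j,k}$. Call the results $c_{n+1}$, $\beta_n$ and $h_n$. Form $\Delta_{n+1}$ by adding to $\Delta_n$ the formulas
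$$
\varphi_{n+1}, \qquad t_{n+1}(u,x) = v, \qquad \beta_n(x,y), \qquad h_n(u,t_j(u,x)) = x.
$$
Clause (1) of the lemma preserves (4.1).

By (4.1), each formula with parameters from $M$ has the same truth value at all but finitely many $c_n$. Those that are eventually true therefore form a complete type over $\MM$, which contains $x > m$ for every $m \in M$. Let $\NN \succ \MM$ be generated over $\MM$ by an element $c$ realizing this type. For $\varphi \in \Delta_n$ and $\bar m$ from $M$, we have
\begin{equation}\tag{4.3}
\NN \models \varphi(c,\bar m) \Longleftrightarrow \KK \models \varphi(c_n,\bar m).
\end{equation}

\smallskip

{\it $\NN$ is a minimal end extension}. Let $a \in N \setminus M$, say $a = t_j(i,c)$ with $i \in M$. By (4.3), $t_j(i,c_j) \notin M$, so $i \in D_{j,k}$ for some $k$. By (4.2), the type of $c$ contains $t_j(i,x) > m$ for every $m \in M$, so $a$ lies above all of $M$. With $n = \langle j,k \rangle$, clause (3) of the lemma and (4.3) for $\Delta_{n+1}$ give $h_n(i,a) = c$. Hence $a$ generates $\NN$ over $\MM$.

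\smallskip

{\it $\cod(\NN/\MM) = \XX$}. Any set in $\cod(\NN/\MM)$ has the form $\{m \in M : \NN \models \varphi_n(c,i,m)\}$ with $n < \omega$ and $i \in M$, so it is in $\XX$ by (4.3). Conversely, clause (2) of the lemma and (4.3) for $\Delta_{n+1}$ give $B_n = \{m \in M : \NN \models \beta_n(c,m)\}$. Thus every section of every $B_n$ is in $\cod(\NN/\MM)$, and these sections exhaust $\XX$.

\smallskip

Theorem~2 is proved. \qed

\bigskip

{\bf \S5.\@ Appendix.} The condition on $\Pi^0_1$ sets in Theorem~2 cannot be dropped \cite[Theorem~5.1]{min}, and Kossak \cite{k} has remarked that its meaning is unclear. It turns out to be a property of the ordering of $\KK$. Recall that $M$ has {\it countable downward cofinality} in $\KK \succ_{\sf end} \MM$ if there is a countable $C \subseteq K \setminus M$ such that for each $a > M$ there is $b \in C$ with $b \leq a$.

\bigskip

{\sc Theorem 5.1}: {\em Let $\KK \succ_{\sf end} \MM$ be countably generated over $\MM$, and let $\XX = \cod(\KK/\MM)$. These conditions are equivalent:
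\begin{itemize}
\item[$(a)$] Each $\Pi^0_1$ set is a countable union of $\Sigma^0_1$ sets.
\item[$(b)$] Each $\Pi^0_1$ set is a countable union of members of $\XX$.
\item[$(c)$] $M$ has countable downward cofinality in $\KK$.
\end{itemize}}

\bigskip

{\it Proof}. For $(c) \Longrightarrow (b)$, use (2.1) with the elements of $C$ in place of the $b_t$. The implication $(b) \Longrightarrow (a)$ is immediate.

Assume $(a)$. By countable generation, there are $\KK$-definable functions $f_j$, for $j < \omega$, with $K = \bigcup_j f_j[M]$. By $(a)$ and Lemma~1.1, there are $\KK$-definable functions $e_{j,k}$ such that
$$
\{i \in M : f_j(i) > M\} = \bigcup_{k<\omega} \{i \in M : e_{j,k}(i) \in M\}.
$$
Let $b_{j,k}$ be the least value of $\max(i, e_{j,k}(i), f_j(i))$ for $i \in K$. These three numbers are never all in $M$, so $b_{j,k} > M$. If $a > M$, then $a = f_j(i)$ for some $j$ and some $i \in M$. For some $k$ we have $e_{j,k}(i) \in M$, and then $b_{j,k} \leq a$. \qed

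\bigskip

Combining this with Theorem~2 removes all mention of second-order definability.

\bigskip

{\sc Corollary 5.2}: {\em A countably generated extension $\KK \succ_{\sf end} \MM$ codes the same subsets of $M$ as some minimal $\NN \succ_{\sf end} \MM$ iff $M$ has countable downward cofinality in $\KK$.} \qed

\end{document}
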